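\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\inv}{inv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{question}[theorem]{Question}

\title{Multigraded Regularity of Flag Varieties\\ and the Associahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the multigraded regularity region of a partial flag variety lies between two translates of one polyhedron, whose compact face is an associahedron. The translates differ by half the canonical class. We also find the least total degree of a regular multidegree exactly. For complete flags in $\CC^n$ it is $\binom{n-2}{2}$, which proves a conjecture of Davis. For the flag varieties $G/B$ of all simple groups we describe the region up to an error that does not depend on the group.
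\end{abstract}

\section*{Introduction}

The Castelnuovo--Mumford regularity of a subvariety of projective space is a single integer. For a subvariety of a product of $t$ projective spaces, Maclagan and Smith \cite{MS} replace it by a region in $\ZZ^t$. This region governs virtual resolutions \cite{BES} and the resolutions of truncations of the coordinate ring \cite{EES,BCS}. It has been computed for a class of complete intersections \cite{BCS}, but for few other families.

Flag varieties are a natural test case. Their Pl\"ucker embeddings place them in products of projective spaces, and Bott's theorem gives the cohomology of each line bundle. Even so, the number of vanishing conditions grows very quickly. Davis \cite{Davis} asked for the regularity region of the variety $\Fl_n$ of complete flags in $\CC^n$, and found that for $n=3,4,5,6$ it has $1$, $3$, $19$ and $179$ minimal elements. For the least total degree $m(n)$ of an element of the region, Davis proved
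\[
\tfrac65\,n-6\ \le\ m(n)\ \le\ \tfrac16\,(n^3-n-24)\qquad (n\gg 0),
\]
and conjectured that $m(n)$ grows quadratically.

We prove the conjecture by computing $m(n)$, and we locate the whole region up to translation by $(1,\dots,1)$. Both results extend to partial flag varieties. We do not obtain a list of all the minimal elements.

We work over $\CC$. Fix positive integers $n_1,\dots,n_{t+1}$ with $t\ge1$, and put $N_k=n_1+\dots+n_k$ and $n=N_{t+1}$. Let $X$ be the variety of flags $V_1\subset\dots\subset V_t\subset\CC^n$ with $\dim V_k=N_k$. The line bundles $\det V_k^*$ embed $X$ in a product $\PP$ of $t$ projective spaces. For $e\in\ZZ^t$ we write $\cO_X(e)=\bigotimes_k(\det V_k^*)^{e_k}$ and $|e|=\sum_k e_k$. The canonical bundle of $X$ is $\cO_X(-\kappa)$, where
\[
\kappa=(n_1+n_2,\ n_2+n_3,\ \dots,\ n_t+n_{t+1}).
\]
A multidegree $d\in\ZZ^t$ is \emph{regular} if
\[
H^p(X,\cO_X(d-c))=0\quad\text{for all $p>0$ and all $c\in\NN^t$ with $|c|=p$.}
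\]
The regular multidegrees form the \emph{regularity region} of $X$. We compare it with the polyhedron
\[
\cA=\Bigl\{x\in\RR^t\ \Big|\ x_i+\dots+x_{j-1}\ge\sum_{i\le a<b\le j}n_an_b\ \text{ for all } 1\le i<j\le t+1\Bigr\}.
\]
When all the $n_a$ equal $1$, the face of $\cA$ on which $|x|$ is least is Loday's realization of the associahedron \cite{Loday}. In general it is a weighted version of that polytope, of the kind studied in \cite{Postnikov}.

\begin{theorem}\label{main}
Let $d\in\ZZ^t$.
\begin{enumerate}
\item If $d+\frac12\kappa\in\cA$, then $d$ is regular.
\item If $d$ is regular, then $d+\kappa$ lies in the interior of $\cA$.
\end{enumerate}
\end{theorem}

\begin{example}\label{complete}
For $X=\Fl_n$ we have $t=n-1$ and $\kappa=(2,\dots,2)$. The theorem says that $d$ is regular if every sum of $h$ consecutive coordinates of $d$ is at least $\binom h2$, and only if every such sum is at least $\binom{h-1}2$. So a multidegree that passes the second test becomes regular after adding $(1,\dots,1)$. If $n$ is even, the two tests agree on the diagonal: $(a,\dots,a)$ is regular if and only if $a\ge n/2-1$.
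\end{example}

The bound on $|d|$ that comes from the second part of Theorem~\ref{main} is always attained.

\begin{theorem}\label{least}
The least total degree of a regular multidegree of $X$ is $\dim X-|\kappa|+1$. For $\Fl_n$ this gives
\[
m(n)=\binom{n-2}{2},
\]
and the minimum is attained at $(0,0,1,2,\dots,n-3)$.
\end{theorem}

Let $S$ be the Cox ring of $\PP$, and let $R=S/I_X$ be the multigraded Pl\"ucker algebra. We say that the truncation $R_{\ge d}$ has a \emph{linear resolution} if, for every $j$, the $j$-th term of the minimal $S$-free resolution of $R_{\ge d}(d)$ is a sum of modules $S(-a)$ with $a\in\NN^t$ and $|a|=j$.

\begin{corollary}\label{truncation}
The least total degree of a multidegree $d\in\NN^t$ for which $R_{\ge d}$ has a linear resolution is $\dim X-|\kappa|+t$. For $\Fl_n$ it is $\binom{n-1}2$, and it is attained at $(0,1,\dots,n-2)$.
\end{corollary}

The number $h$ in Example~\ref{complete} is the height of a coroot, and in this form the result carries over to the other Dynkin types. Let $G$ be a simply connected simple group. We embed $G/B$ by the fundamental weights, so that multidegrees are weights. Let $\rho$ be the sum of the fundamental weights, and for a positive root $\alpha$ put $h_\alpha=\langle\rho,\alpha^\vee\rangle$.

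\begin{theorem}\label{all types}
There is a constant $C$, independent of $G$, such that the following hold for every weight $\lambda$.
\begin{enumerate}
\item If $\langle\lambda,\alpha^\vee\rangle\ge\frac12h_\alpha^2+Ch_\alpha$ for all $\alpha>0$, then $\lambda$ is in the regularity region of $G/B$.
\item If $\lambda$ is in the regularity region of $G/B$, then $\langle\lambda,\alpha^\vee\rangle\ge\frac12h_\alpha^2-Ch_\alpha$ for all $\alpha>0$.
\end{enumerate}
\end{theorem}

In Section~\ref{bott} we follow \cite{Davis} in using Bott's theorem to turn regularity into a statement about inversions of sequences. The second part of Theorem~\ref{main} then comes from reversing one interval of a sequence. The first part has to deal with all permutations at once. It rests on an inequality proved in Section~\ref{inequality}, where we attach to each sequence a linear functional on $\cA$ by an explicit merging procedure.

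Theorem~\ref{least} and Corollary~\ref{truncation} are proved in Section~\ref{degree}. Section~\ref{example} illustrates the procedure and shows that neither implication in Theorem~\ref{main} can be reversed. In Section~\ref{groups} we deduce Theorem~\ref{all types} by applying the inequality to antisymmetric sequences.

\section{Regularity and Bott's theorem}\label{bott}

For a real number $s$ we write $s^+=\max(s,0)$. The first lemma holds for any subvariety $X$ of a product of $t$ projective spaces.

\begin{lemma}\label{criterion}
A multidegree $d$ is regular if and only if
\[
\sum_{k=1}^t(d_k-e_k)^+>p
\]
for all $e\in\ZZ^t$ and $p>0$ such that $H^p(X,\cO_X(e))\ne0$.
\end{lemma}

\begin{proof}
If $d$ is not regular, then the inequality fails for some $e=d-c$ as in the definition. Conversely, suppose that it fails for $e$ and $p$. Choose $c\in\NN^t$ with $c\ge d-e$ and $|c|=p$. Then $e+c$ is not regular, and $e+c\ge d$. The regularity region is closed under addition of elements of $\NN^t$ \cite[Remark 6.3 and Corollary 6.6]{MS}, so $d$ is not regular either.
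\end{proof}

An \emph{inversion} of a sequence $y\in\RR^{t+1}$ is a pair $a<b$ with $y_a<y_b$. We count inversions with weights:
\[
\inv(y)=\sum_{a<b,\ y_a<y_b}n_an_b .
\]

\begin{proposition}[Bott's theorem]\label{Bott}
Given $e\in\ZZ^t$, choose $y\in\RR^{t+1}$ with
\begin{equation}\label{centers}
y_k-y_{k+1}=e_k+\tfrac12\kappa_k\qquad(1\le k\le t),
\end{equation}
and let $J_a\subset\RR$ be the open interval of length $n_a$ centered at $y_a$. Then $H^p(X,\cO_X(e))\ne0$ if and only if the $J_a$ are pairwise disjoint and $p=\inv(y)$.
\end{proposition}

\begin{proof}
The weight of $\cO_X(e)$ is a sequence of $n$ integers made of constant strings of lengths $n_1,\dots,n_{t+1}$, with successive drops $e_1,\dots,e_t$. After adding $(n-1,\dots,1,0)$, the $a$-th string becomes a decreasing string of $n_a$ consecutive integers. The midpoints of these strings satisfy \eqref{centers}. By \cite{Bott}, or \cite[\S4.1]{Weyman}, there is no cohomology if two entries coincide. Otherwise there is cohomology in exactly one degree, the number of pairs of entries that are in increasing order.
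\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part 2]
Fix $i<j$. Put $e_k=-\kappa_k$ for $i\le k<j$, and choose $e_k\ge\max(d_k,n)$ for the other $k$. The intervals $J_i,\dots,J_j$ are then placed end to end in increasing order. For every pair $a<b$ not contained in $[i,j]$, the interval $J_a$ lies entirely above $J_b$. By Proposition~\ref{Bott} and Lemma~\ref{criterion},
\[
\sum_{k=i}^{j-1}(d_k+\kappa_k)^+>\sum_{i\le a<b\le j}n_an_b .
\]
The cases $j=i+1$ show that each $d_k+\kappa_k$ is positive. Hence $d+\kappa$ satisfies all the defining inequalities of $\cA$ strictly.
\end{proof}

\section{An inequality for inversions}\label{inequality}

In this section the $n_a$ may be any positive real numbers, and the entries of $y$ need not be distinct.

\begin{theorem}\label{inversions}
Let $x\in\cA$, and let $y\in\RR^{t+1}$ have at least one inversion. Then
\[
\sum_{k=1}^t(x_k-y_k+y_{k+1})^+>\inv(y).
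\]
\end{theorem}

The first part of Theorem~\ref{main} is the case $x=d+\frac12\kappa$. Indeed, \eqref{centers} then gives $x_k-y_k+y_{k+1}=d_k-e_k$, so Proposition~\ref{Bott} and Lemma~\ref{criterion} apply.

We will bound the $k$-th term from below by $\sigma_k(x_k-y_k+y_{k+1})$, for suitable multipliers $\sigma_k\in[0,1]$ that depend only on $y$. They come from a procedure reminiscent of the pooling of adjacent violators in isotonic regression \cite{Ayer}.

Give the pair $a<b$ the weight $n_an_b$, and call it \emph{descending} if it is not an inversion. Suppose that $\{1,\dots,t+1\}$ has been partitioned into intervals, which we call \emph{blocks}. A \emph{run} is a list of two or more consecutive blocks. The \emph{pairs of a run} are the pairs whose two members lie in different blocks of the run. The \emph{density} of a nonempty set of pairs is the weight of its descending pairs divided by its total weight, and the density of a run is that of its set of pairs.

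\begin{algorithm}[Merging]\label{merge}\ \\
\textbf{Input:} A sequence $y\in\RR^{t+1}$.\\
\textbf{Output:} Numbers $w_1,\dots,w_t\in[0,1]$.
\begin{enumerate}
\item Begin with the partition into singletons.
\item While there is more than one block:
\begin{enumerate}
\item Choose a run of least density, and call this density $w$.
\item Set $w_k=w$ for each $k$ such that $(k,k+1)$ is a pair of the run.
\item Replace the blocks of the run by their union.
\end{enumerate}
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{weights}
Algorithm~\ref{merge} has the following properties.
\begin{enumerate}
\item $\displaystyle\sum_{a<b}n_an_b\bigl(1-\max(w_a,\dots,w_{b-1})\bigr)=\inv(y)$.
\item If $y_k<y_{k+1}$, then $w_k=0$.
\item If a run $B_1,\dots,B_m$ of density $w$ is merged and $1\le s<m$, then the set of pairs joining $B_1\cup\dots\cup B_s$ to $B_{s+1}\cup\dots\cup B_m$ has density at most $w$.
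\end{enumerate}
\end{lemma}

\begin{proof}
1. We first check that the chosen densities never decrease. Suppose that a run $Q$ of density $w$ has just been merged. A run of the new partition that avoids the new block was already a run, so it has density at least $w$. For a run that contains the new block, the set of pairs is obtained from that of an old run $Q'\supsetneq Q$ by deleting the pairs of $Q$. Since $Q'$ has density at least $w$ and $Q$ has density exactly $w$, the remaining set has density at least $w$.

It follows that $\max(w_a,\dots,w_{b-1})$ is the density chosen at the step where $a$ and $b$ enter the same block. The pairs of the run merged at a given step therefore contribute exactly the weight of the inversions among them. Every pair belongs to exactly one merged run, which gives the formula.

2. As long as only runs of density $0$ have been merged, $y$ is strictly increasing on every block. If at such a time $k$ and $k+1$ lie in different blocks, those two blocks form a run of density $0$. So the next density chosen is again $0$. This continues until $k$ and $k+1$ are joined.

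3. The other pairs of the run are those joining two of $B_1,\dots,B_s$ and those joining two of $B_{s+1},\dots,B_m$. By the minimality of $w$, each of these two sets is empty or has density at least $w$. The whole set has density $w$, and the assertion follows.
\end{proof}

Next we examine $y$ one level at a time. Fix a real number $\theta$. Put $u_a=1$ if $y_a>\theta$, and $u_a=0$ otherwise. For an interval $B=[i,j]$ of indices set
\[
\tau(B)=\frac{\sum_{a\in B}n_au_a}{\sum_{a\in B}n_a},
\qquad
W(B)=\sum_{\substack{i\le k<j\\ u_k=1,\ u_{k+1}=0}}w_k .
\]

\begin{lemma}\label{level}
Every block $B=[i,j]$ that occurs in Algorithm~\ref{merge} satisfies
\[
W(B)\ \ge\ (u_i-\tau(B))^++(\tau(B)-u_j)^+ .
\]
\end{lemma}

\begin{proof}
Both sides vanish for a singleton. Suppose that $B$ arises by merging a run $B_1,\dots,B_m$ of density $w$, and that the lemma holds for each $B_s$. Write $\tau=\tau(B)$ and $\tau_s=\tau(B_s)$. Let $f_s$ and $l_s$ be the values of $u$ at the first and last elements of $B_s$.

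Call an index $s<m$ a \emph{drop} if $l_s=1$ and $f_{s+1}=0$. Put $\gamma_s=w$ if $s$ is a drop, and
\[
\gamma_s=(\tau_s-l_s)^++(f_{s+1}-\tau_{s+1})^+
\]
otherwise. The number $W(B)$ is the sum of the $W(B_s)$, plus $w$ for each drop. So the induction hypothesis gives
\[
W(B)\ \ge\ (f_1-\tau_1)^++\sum_{s=1}^{m-1}\gamma_s+(\tau_m-l_m)^+ .
\]
Since $(p+q)^+\le p^++q^+$, it is enough to prove
\begin{equation}\label{gamma}
\sum_{s=1}^{m-1}\gamma_s\ \ge\ (\tau_1-\tau)^++(\tau-\tau_m)^+ .
\end{equation}

If $s$ is not a drop, then $l_s=0$ or $f_{s+1}=1$. Accordingly $\gamma_s\ge\tau_s$ or $\gamma_s\ge1-\tau_{s+1}$, and in both cases
\begin{equation}\label{no drop}
\gamma_s\ge(\tau_s-\tau_{s+1})^+ .
\end{equation}
Suppose that there are no drops. Then $\sum\gamma_s\ge\tau_q-\tau_{q'}$ whenever $q\le q'$. As $\tau$ is a weighted average of the $\tau_s$, the sum is at least each of $0$, $\tau_1-\tau$, $\tau-\tau_m$ and $\tau_1-\tau_m$. The right side of \eqref{gamma} is the largest of these four numbers.

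Now suppose that there are drops. Let $s$ be the first and $s'$ the last. Write $\tau_{\le q}=\tau(B_1\cup\dots\cup B_q)$ and $\tau_{>q}=\tau(B_{q+1}\cup\dots\cup B_m)$. The same averaging argument, using \eqref{no drop}, gives
\begin{equation}\label{ends}
\sum_{q<s}\gamma_q\ge(\tau_1-\tau_{\le s})^+,
\qquad
\sum_{q>s'}\gamma_q\ge(\tau_{>s'}-\tau_m)^+ .
\end{equation}
A pair $a<b$ with $u_a=1$ and $u_b=0$ is descending. Hence part 3 of Lemma~\ref{weights} shows that, for every $q<m$,
\[
w\ \ge\ \tau_{\le q}(1-\tau_{>q})\ \ge\ (\tau_{\le q}-\tau_{>q})^+\ =\ (\tau_{\le q}-\tau)^++(\tau-\tau_{>q})^+ .
\]
The equality holds because $\tau$ lies between $\tau_{\le q}$ and $\tau_{>q}$. We use this once if $s=s'$, and for both $q=s$ and $q=s'$ otherwise, to obtain
\[
\sum_{q=s}^{s'}\gamma_q\ \ge\ (\tau_{\le s}-\tau)^++(\tau-\tau_{>s'})^+ .
\]
Adding this to the two inequalities \eqref{ends} yields \eqref{gamma}.
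\end{proof}

\begin{proof}[Proof of Theorem~\ref{inversions}]
If $y_1=\max_ay_a$, then no inversion involves the index $1$, and we may delete $n_1$, $x_1$ and $y_1$. We may therefore assume that $y_1<\max_ay_a$. Put $\sigma_k=1-w_k$. As $0\le\sigma_k\le1$,
\begin{equation}\label{split}
\sum_k(x_k-y_k+y_{k+1})^+\ \ge\ \sum_k\sigma_kx_k+\sum_k\sigma_k(y_{k+1}-y_k).
\end{equation}

We estimate the first sum on the right by level sets, as in the theory of submodular functions \cite{Lovasz}. For $0<s<1$, cut the set $\{k\mid\sigma_k>s\}$ into maximal intervals, and apply to each of them the corresponding inequality of $\cA$. This gives
\[
\sum_{k:\ \sigma_k>s}x_k\ \ge\sum_{a<b:\ \min(\sigma_a,\dots,\sigma_{b-1})>s}n_an_b .
\]
Integrating over $s$ and using part 1 of Lemma~\ref{weights}, we find
\[
\sum_k\sigma_kx_k\ \ge\ \sum_{a<b}n_an_b\min(\sigma_a,\dots,\sigma_{b-1})\ =\ \inv(y).
\]

It remains to see that the last sum in \eqref{split} is positive. We have $y_{k+1}-y_k=\int_\RR(u_{k+1}-u_k)\,d\theta$, so this sum is the integral of
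\[
F(\theta)=\sum_k\sigma_k(u_{k+1}-u_k).
\]
Let $B=[1,t+1]$ be the final block. By part 2 of Lemma~\ref{weights}, $w_k=0$ whenever $u_k<u_{k+1}$. Hence $F(\theta)=u_{t+1}-u_1+W(B)$. Lemma~\ref{level} and the identity $s^+-s=(-s)^+$ now give
\[
F(\theta)\ \ge\ (\tau(B)-u_1)^++(u_{t+1}-\tau(B))^+\ \ge\ 0 .
\]
For $y_1<\theta<\max_ay_a$ we have $u_1=0$ and $\tau(B)>0$, so $F(\theta)>0$. Thus the integral is positive.
\end{proof}

\section{The least total degree}\label{degree}

The multidegree that attains the minimum is too small for the first part of Theorem~\ref{main} in general. To prove that it is regular we use the disjointness of the intervals $J_a$, which played no role in Section~\ref{inequality}.

\begin{proof}[Proof of Theorem~\ref{least}]
We have $\dim X=\sum_{a<b}n_an_b=\sum_{k=1}^tN_kn_{k+1}$. So part 2 of Theorem~\ref{main} gives $|d|+|\kappa|>\dim X$ for every regular $d$. Define
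\begin{equation}\label{staircase}
d_k=N_kn_{k+1}-\kappa_k+\delta_{k,1}\qquad(1\le k\le t),
\end{equation}
where $\delta$ is the Kronecker symbol. Then $|d|=\dim X-|\kappa|+1$. We must show that $d$ is regular.

Suppose that $H^p(X,\cO_X(e))\ne0$ with $p>0$, and take $y$ and the $J_a$ as in Proposition~\ref{Bott}. Let $z_a=y_a-n_a/2$ be the lower end of $J_a$, and put
\[
r_b=\sum_{a<b,\ y_a<y_b}n_a .
\]
Then $p=\sum_bn_br_b$ and $r_{k+1}\le N_k$. Equation \eqref{centers} reads $e_k=z_k-z_{k+1}-n_{k+1}$, so
\begin{equation}\label{difference}
d_k-e_k=N_kn_{k+1}-n_k+\delta_{k,1}+z_{k+1}-z_k .
\end{equation}

Divide $\{1,\dots,t+1\}$ into segments by starting a new segment at each index $i$ with $r_i=0$. Let $[i,j]$ be a segment with $j>i$; there is at least one, because $p>0$. Then $y_i$ is the least of $y_1,\dots,y_j$. The intervals $J_a$ with $a<j$ and $y_a<y_j$ are disjoint and lie between $z_i$ and $z_j$. Hence $z_j-z_i\ge r_j$.

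We sum \eqref{difference} over the segment, with the convention $N_0=0$, and obtain
\[
\sum_{k=i}^{j-1}\bigl(d_k-e_k-n_{k+1}r_{k+1}\bigr)\ \ge\ \sum_{k=i}^{j-1}n_{k+1}(N_k-r_{k+1})-(N_{j-1}-r_j)+N_{i-1}+\delta_{i,1}.
\]
The terms of the sum on the right are nonnegative, and the last one is at least $N_{j-1}-r_j$. So the right side is at least $N_{i-1}+\delta_{i,1}\ge1$.

Every index $b$ with $r_b>0$ is a noninitial element of exactly one segment. Adding over the segments therefore gives $\sum_k(d_k-e_k)^+>p$, and $d$ is regular by Lemma~\ref{criterion}.

For $\Fl_n$, formula \eqref{staircase} gives $d=(0,0,1,\dots,n-3)$, of total degree $\binom{n-2}2$.
\end{proof}

For the corollary we need a consequence of the exactness of corner complexes of Tate resolutions, due to Eisenbud, Erman and Schreyer.

\begin{proposition}[{\cite[Proposition 3.11]{EES}}]\label{corner}
Let $M$ be a finitely generated multigraded $S$-module, none of whose associated primes contains the irrelevant ideal. Suppose that $b$ lies in the multigraded regularity of $M$ in the sense of \cite{MS}, and put $c=b+(0,1,\dots,1)$. Then $M_{\ge c}(c)$ is generated in degree $0$ and has a linear resolution.
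\end{proposition}

\begin{proof}[Proof of Corollary~\ref{truncation}]
The ideal $I_X$ is prime and does not contain the irrelevant ideal. For $e\in\NN^t$ the inclusion $R_e\subset H^0(X,\cO_X(e))$ is an equality, since the target is an irreducible representation of $GL_n$. It follows that every regular multidegree in $\NN^t$ lies in the multigraded regularity of the module $R$.

Every regular multidegree lies in $\NN^t$, because part 2 of Theorem~\ref{main} gives $d_k\ge(n_k-1)(n_{k+1}-1)$. We may thus apply Proposition~\ref{corner} to the multidegree \eqref{staircase}. The result is a truncation with a linear resolution in total degree $\dim X-|\kappa|+t$.

Conversely, suppose that $d\in\NN^t$ and that $R_{\ge d}$ has a linear resolution. Sheafifying and twisting, we get a resolution of $\cO_X(-\kappa)$ whose $j$-th term is a sum of bundles $\cO_\PP(-a-d-\kappa)$ with $a\in\NN^t$ and $|a|=j$. Since $H^{\dim X}(X,\cO_X(-\kappa))\ne0$, there is some $a\in\NN^t$ with
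\[
H^{\dim X+|a|}\bigl(\PP,\cO_\PP(-a-d-\kappa)\bigr)\ne0 .
\]
All the coordinates of $a+d+\kappa$ are positive. The K\"unneth formula then forces $\dim X+|a|=\dim\PP$ and $|a+d+\kappa|\ge\dim\PP+t$. Hence $|d|\ge\dim X-|\kappa|+t$.
\end{proof}

\section{An example on $\Fl_5$}\label{example}

For $X=\Fl_5$, the necessary conditions of Theorem~\ref{main} are
\[
d\ge0,\qquad d_1+d_2+d_3\ge1,\qquad d_2+d_3+d_4\ge1,\qquad |d|\ge3 .
\]
The multidegree $(2,0,0,1)$ satisfies them, but Davis \cite{Davis} observed that it is not regular. In our notation the witness is $y=(4,1,2,5,3)$. This sequence has six inversions and corresponds to $e=(2,-2,-4,1)$, for which $\sum_k(d_k-e_k)^+=6$.

Let us apply Algorithm~\ref{merge} to $y$, naming each block by the values of $y$ on it. First the block $(1,2,5)$ is formed, at density $0$. There are then three runs:
\[
(4),(1,2,5);\qquad (1,2,5),(3);\qquad (4),(1,2,5),(3).
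\]
Their densities are $\frac23$, $\frac13$ and $\frac47$, so the second is merged. The last step has density $\frac34$. Thus $\sigma=(\frac14,1,1,\frac23)$, and for $x\in\cA$,
\begin{align*}
\sum_k\sigma_kx_k&=\tfrac14(x_1+x_2+x_3+x_4)+\tfrac5{12}(x_2+x_3+x_4)+\tfrac13(x_2+x_3)\\
&\ge\tfrac14\cdot10+\tfrac5{12}\cdot6+\tfrac13\cdot3=6=\inv(y).
\end{align*}
The last sum in \eqref{split} equals $\frac{23}{12}$.

On the other hand, $(0,0,1,2)$ is regular by Theorem~\ref{least}, whereas the sufficient condition of Theorem~\ref{main} requires $|d|\ge6$. So the regularity region of $\Fl_5$ lies strictly between the two bounds.

\section{Application to the other simple groups}\label{groups}

Let $G$ have rank $r$ and simple roots $\alpha_1,\dots,\alpha_r$. Call a weight $y$ \emph{nonsingular} if $\langle y,\alpha^\vee\rangle\ne0$ for every root $\alpha$. Let $\ell(y)$ be the number of positive roots with $\langle y,\alpha^\vee\rangle<0$. By \cite{Bott}, the line bundle of weight $y-\rho$ has nonzero $H^p$ exactly when $y$ is nonsingular and $p=\ell(y)$.

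Put $x=\lambda+\rho$. By Lemma~\ref{criterion}, a weight $\lambda$ in the regularity region satisfies
\begin{equation}\label{general criterion}
\sum_{k=1}^r\langle x-y,\alpha_k^\vee\rangle^+>\ell(y)\quad\text{for every nonsingular $y$ with $\ell(y)>0$.}
\end{equation}

\begin{lemma}\label{Levi}
Let $\lambda$ be in the regularity region of $G/B$. Then $\lambda$ is dominant. If $I$ is a set of $h$ simple roots that forms a diagram of type $A_h$, then $\sum_{\alpha\in I}\langle\lambda,\alpha^\vee\rangle\ge\binom{h-1}2$.
\end{lemma}

\begin{proof}
Choose $y$ with $\langle y,\alpha^\vee\rangle=-1$ for $\alpha\in I$, and with $\langle y,\alpha^\vee\rangle$ very large for the other simple roots. Then $y$ is nonsingular and $\ell(y)=\binom{h+1}2$. So \eqref{general criterion} reads
\[
\sum_{\alpha\in I}\bigl(\langle\lambda,\alpha^\vee\rangle+2\bigr)^+>\binom{h+1}2 .
\]
The case $h=1$ shows that $\lambda$ is dominant, and the general inequality follows.
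\end{proof}

\begin{proof}[Proof of Theorem~\ref{all types}]
We show that $C=120$ works. Type $A$ is covered by Example~\ref{complete}.

For an exceptional group we have $\dim G/B\le120$ and $h_\alpha\le29$. Under the hypothesis of part 1, the weight $\lambda-c$ is dominant for all $c\in\NN^r$ with $|c|\le\dim G/B$, so it has no higher cohomology. Part 2 holds because $\lambda$ is dominant by Lemma~\ref{Levi}.

In types $B_r$, $C_r$ and $D_r$ we write $x=(x_1,\dots,x_r)$ in the usual orthogonal coordinates. The simple coroots are the linear forms $x_k-x_{k+1}$ for $k<r$, together with $2x_r$, $x_r$ or $x_{r-1}+x_r$ respectively. The positive coroots are the forms $x_i\pm x_j$ with $i<j$, together with the $2x_i$ in type $B$ and the $x_i$ in type $C$.

Put $a_i=r+1-i$. The $i$-th coordinate of $\rho$ is $a_i-\frac12$, $a_i$ or $a_i-1$ respectively. In type $D$, both assertions are invariant under the diagram automorphism $x_r\mapsto-x_r$, so we may assume that $x_r\ge0$.

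1. The hypothesis gives, in particular, $\langle x,\alpha^\vee\rangle\ge\frac12h_\alpha^2+5h_\alpha$ for all $\alpha>0$. Hence
\begin{equation}\label{differences}
x_i-x_j\ge\binom{j-i+1}2+\frac12\qquad(i<j).
\end{equation}
For $i<r$ we add the inequalities for $x_i-x_{i+1}$ and $x_i+x_{i+1}$. The first of these coroots has height $1$, and the second has height at least $2a_i-3$. We get $2x_i\ge2a_i^2+4a_i-5$, and so
\begin{equation}\label{sizes}
x_i\ge a_i^2+\tfrac12a_i .
\end{equation}
In types $B$ and $C$, the last simple coroot shows that \eqref{sizes} holds for $i=r$ as well.

For a weight $y$ define a sequence
\[
\widetilde y=
\begin{cases}
(y_1,\dots,y_r,\ 0,\ -y_r,\dots,-y_1)&\text{in types $B$ and $C$,}\\
(y_1,\dots,y_{r-1},\ y_r+\frac12,\ -y_r-\frac12,\ -y_{r-1},\dots,-y_1)&\text{in type $D$.}
\end{cases}
\]
We claim that each entry of $\widetilde x$ exceeds the entry $h$ places after it by at least $\binom{h+1}2$. For two entries on the same side of the middle, this follows from \eqref{differences}. If one of the entries is the central $0$, it follows from \eqref{sizes}.

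There remain the $i$-th entry from the left and the $j$-th from the right, with $i,j\le r$. In types $B$ and $C$ we have $h=a_i+a_j$, and the difference is at least
\[
a_i^2+a_j^2+\tfrac12(a_i+a_j)\ \ge\ \binom{a_i+a_j+1}2 .
\]
In type $D$ we have $h=a_i+a_j-1$, and $\widetilde x_i\ge a_i^2-\frac12a_i$ for all $i\le r$. So the difference is at least
\[
a_i^2+a_j^2-\tfrac12(a_i+a_j)\ \ge\ \binom{a_i+a_j}2 .
\]
This proves the claim. It says that the vector of successive differences of $\widetilde x$ lies in the polyhedron $\cA$ for weights all equal to $1$.

Now let $c\in\NN^r$, and suppose that $y=\lambda-c+\rho$ is nonsingular with $\ell(y)>0$. Each positive coroot that is negative on $y$ gives two inversions of $\widetilde y$, which are mirror images of each other, and different coroots give different inversions. In type $D$ the shift by $\frac12$ does no harm, because the numbers $y_i\pm y_r$ with $i<r$ are nonzero integers. Thus $\inv(\widetilde y)\ge2\ell(y)$.

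The successive differences of $\widetilde x-\widetilde y$ are $c_1,\dots,c_{r-1}$, each occurring twice, and those in the middle. The middle ones are $\frac12c_r$ twice in type $B$, $c_r$ twice in type $C$, and $c_r-c_{r-1}$ once in type $D$. In all cases the positive parts add up to at most $2|c|$. Theorem~\ref{inversions} gives $2|c|>2\ell(y)$. So the line bundle of weight $\lambda-c$ has no cohomology in degree $|c|$, as required.

2. By Lemma~\ref{Levi}, $\lambda$ is dominant, so $x_1>\dots>x_r\ge0$. The same lemma gives the required bound for the coroots $x_i-x_j$. We claim that
\begin{equation}\label{lower}
x_i\ge a_i^2-6a_i\qquad(1\le i\le r).
\end{equation}

We may assume that $a=a_i\ge7$. We construct a weight $y$ with all coordinates in $x_r+\ZZ$. Keep $y_{r-1}=x_{r-1}$ and $y_r=x_r$. The interval $[-a,0)$ contains $a$ elements of $x_r+\ZZ$, so we can choose
\[
-a\le y_i<y_{i+1}<\dots<y_{r-2}<0,
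\]
all different from $-x_{r-1}$ and $-x_r$. Finally take $y_1\gg\dots\gg y_{i-1}\gg0$.

Then $y$ is nonsingular. Both $y_k-y_l$ and $y_k+y_l$ are negative for $i\le k<l\le r-2$, so $\ell(y)\ge(a-2)(a-3)$. The number $\langle x-y,\alpha_k^\vee\rangle$ is positive exactly for $i\le k\le r-2$, and these terms add up to $x_i-y_i\le x_i+a$. Hence \eqref{general criterion} implies \eqref{lower}.

Consider a coroot $\alpha^\vee=x_i+x_j$ of height $h$, where $i=j$ is allowed in type $B$. The number $s=a_i+a_j$ satisfies $h\le s\le h+2$. By \eqref{lower},
\[
\langle\lambda,\alpha^\vee\rangle=x_i+x_j-h\ \ge\ \tfrac12s^2-6s-h\ \ge\ \tfrac12h^2-19h .
\]
The coroot $x_i$ in type $C$ has height $a_i$, and for it the bound follows directly from \eqref{lower}.
\end{proof}

\section{Open questions}

\begin{question}
Which multidegrees between the two bounds of Theorem~\ref{main} are regular? This is what remains of Davis's question. In particular, is the regularity region of $\Fl_n$ always the set of lattice points of a convex set?
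\end{question}

\begin{question}
For $\Fl_n$, let $c_n$ be the supremum of the real numbers $c$ such that $d+(c,\dots,c)\in\cA$ implies that $d$ is regular. Theorem~\ref{main} gives $c_n\ge1$. What is $\liminf c_n$?
\end{question}

\begin{question}
Bott's theorem fails in positive characteristic. Does the regularity region of $\Fl_n$, or the number $m(n)$, depend on the characteristic?
\end{question}

\end{document}
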